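\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\dif}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\sG}{\mathscr G}
\allowdisplaybreaks

\begin{document}

\title{\bf Sharp Gradient Estimates for SDEs Driven by Singular Multiplicative L\'evy Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The estimate $|\nabla P_tf|\le Ct^{-1/\alpha}(P_t|f|^p)^{1/p}$ is proved for SDEs with H\"older coefficients and a multiplicative L\'evy noise whose L\'evy measure may be non-symmetric, singular or purely atomic. For a $\beta$-H\"older drift and a $\gamma$-H\"older noise coefficient, it holds for all non-degenerate $\alpha$-stable noises in all dimensions if and only if $\alpha+\beta>1$ and $\frac p{p-1}<\alpha(1+\gamma)$. For cylindrical noise with $\alpha\le\frac12$ it fails in every dimension $d\ge2$, even for $p=\infty$. This answers a question of Chen, Hao and Zhang in the negative. The proof uses a short-time Gaussian approximation and a one-sided bound for the second differences of $(P_tf)^{1-1/p}$.
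\end{abstract}

\section{Introduction}

Let $L_t$ be a L\'evy process on $\R^d$ with L\'evy measure $\nu$, and consider the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
\dif X_t=b_t(X_t)\dif t+\sigma_t(X_{t-})\dif L_t,\qquad X_0=x,\quad t\in[0,1],
\end{equation}
with Borel coefficients $b:[0,1]\times\R^d\to\R^d$ and $\sigma:[0,1]\times\R^d\to\R^d\otimes\R^d$. Write $P_tf(x)=\E f(X_t(x))$. We ask for which noises and which $p\in(1,\infty]$ one has
\begin{equation}\label{GE}
|\nabla P_tf(x)|\le \frac{C}{t^{1/\alpha}}\,(P_t|f|^p)^{1/p}(x),\qquad t\in(0,1],\ x\in\R^d,\ f\in\mathcal B_b(\R^d).
\end{equation}
Throughout, $q=p/(p-1)$. For $p=\infty$ we put $q=1$ and read the last factor as $\sup|f|$.

For rotationally invariant $\alpha$-stable noise and all $p>1$, estimate \eqref{GE} is due to Zhang \cite{Zh} in the additive case. Wang, Xu and Zhang \cite{WXZ} proved it for multiplicative noise, when $L$ is a subordinate Brownian motion whose Bernstein function satisfies $\liminf_{u\to\infty}B(u)u^{-\alpha/2}>0$. Their coefficients have bounded and locally Lipschitz derivatives, and the estimate carries a factor $1+|x|^m$ if $\|\sigma^{-1}\|$ grows at that rate. For rotationally invariant stable noise and bounded $\sigma,\sigma^{-1}$, Menozzi and Zhang \cite{MZ} later reached $p=1$, with coefficients of H\"older order larger than $1-\alpha$. Liang and Wang \cite{LW} obtained H\"older and Lipschitz bounds by coupling, when $\nu$ has a suitable absolutely continuous component.

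Less is known when $\nu$ is singular. The model case is the cylindrical $\alpha$-stable process, whose coordinates are independent standard symmetric $\alpha$-stable processes. For additive noise, Kulik, Peszat and Priola \cite{KPP} proved \eqref{GE} with $p=\infty$ for all $\alpha$, and Li and Zhao \cite{LZ} recently obtained Schauder estimates for every non-degenerate stable noise with $\alpha<1$. For multiplicative noise with independent coordinates, H\"older estimates of order less than $\alpha$ were given in \cite{KRS,KR}. Chen, Hao and Zhang \cite{CHZ} proved \eqref{GE} for cylindrical noise, Lipschitz $\sigma$, $p=\infty$ and $\alpha>\frac12$. They posed the removal of the restriction $\alpha>\frac12$ as an open problem.

The purpose of this paper is to prove \eqref{GE} for a general class of noises, and to find its exact range of validity for stable ones. A simple example shows that singular noise brings a new obstruction. Let $L$ be cylindrical on $\R^2$ and
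\begin{equation}\label{EX}
\dif X^1_t=\dif L^1_t,\qquad \dif X^2_t=g(X^2_{t-})\dif L^1_t+\dif L^2_t .
\end{equation}
Then $X^2$ is a Markov process with generator $-(1+|g|^\alpha)(-\Delta)^{\alpha/2}$. Even for $g=\sin$, this coefficient is only $\alpha$-H\"older, so one should expect no more than $2\alpha$ derivatives of $P_tf$. The loss comes from the large jumps of $L^1$. We therefore need a condition on the large jumps as well as on the small ones.

For the coefficients we assume the following.
\begin{enumerate}
\item[{\bf (A)}] There are $K\ge1$, $m\ge0$ and $\beta,\gamma\in(0,1]$ such that, for $t\in[0,1]$ and $|x-y|\le1$,
\begin{gather*}
|b_t(x)-b_t(y)|\le K|x-y|^\beta,\qquad \|\sigma_t(x)-\sigma_t(y)\|\le K|x-y|^\gamma,\\
|b_t(0)|+\|\sigma_t(0)\|\le K,\qquad \|\sigma_t^{-1}(x)\|\le K(1+|x|)^m .
\end{gather*}
Moreover, the weak solution of \eqref{SDE} is unique in law for each $x$.
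\end{enumerate}
Uniqueness is automatic if $\beta=\gamma=1$. For stable noise and $\beta,\gamma>1-\alpha$, see \cite{CZZ}.

Let $\BB$ be the closed unit ball. By a {\it pairing} of a L\'evy measure $\nu_0$ we mean a finite measure $\pi(\dif z,\dif z')$ on $\BB\times\BB$, invariant under the exchange of $z$ and $z'$, such that $\pi(A\times\BB)\le\nu_0(A)$ for all Borel $A\subset\BB\setminus\{0\}$. There is no constraint at the origin, so a jump may be paired with the absence of a jump. For the noise we assume the following.
\begin{enumerate}
\item[{\bf (L)}] There are $\alpha\in(0,2)$, $\theta\ge0$, $c_0,\kappa\in(0,1]$ and measures $\nu_0,\nu_1$ with $\nu=\nu_0+\nu_1$ such that:
\begin{enumerate}
\item[(L1)] for each $r\in(0,1]$ and each unit vector $e$, some pairing $\pi$ of $\nu_0$ is concentrated on $\{|z-z'|\le r,\ |\langle z-z',e\rangle|\ge\kappa|z-z'|\}$ and satisfies
$$\int|z-z'|^2\,\dif\pi\ge c_0r^{2-\alpha};$$
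\item[(L2)] $\sup_{R\ge1}R^{\theta}\nu_0(|z|>R)<\infty$;
\item[(L3)] either $\nu_1=0$, or $\nu_1$ is finite and has a positive $C^1$ density $k$ with $\int(1+|z|)^j|\nabla\log k|^j\,\dif\nu_1<\infty$ for all $j\ge1$.
\end{enumerate}
\end{enumerate}
We also fix $\bar\alpha\in[1,2]$ with $\int_\BB|z|^{\bar\alpha}\nu(\dif z)<\infty$, taking $\bar\alpha=2$ if $L$ has a Gaussian part.

Under {\bf (L)} there is no underlying Brownian motion, and the small jumps need not admit an integration by parts. We proceed differently. Choosing one member of each pair of jumps by a fair coin produces a sum with random signs. By the central limit theorem, $X_t$ then has an approximate Gaussian component. This gives a one-sided bound for the second differences of $(P_tf)^{1/q}$ in terms of its own Lipschitz constant, and such a bound is enough to control that constant. Our main results are as follows.

\begin{theorem}\label{T1}
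Assume {\bf (A)} and {\bf (L)}, and let $p\in(1,\infty]$.
\begin{enumerate}
\item[{\rm (i)}] Suppose that $\|\sigma\|,\|\sigma^{-1}\|\le K$ and
\begin{equation}\label{COND}
\alpha+\beta>1,\qquad (1-\gamma)(\bar\alpha\vee q)<\alpha,\qquad q<\alpha+\gamma\theta .
\end{equation}
Then $P_tf\in C^1(\R^d)$ for all $t\in(0,1]$ and $f\in\mathcal B_b(\R^d)$, and \eqref{GE} holds.
\item[{\rm (ii)}] Suppose that $\beta=\gamma=1$ and that {\rm (L2)} holds for every $\theta$. Then $P_tf\in C^1(\R^d)$, and there are $C,M\ge0$ such that
\begin{equation}\label{GEW}
|\nabla P_tf(x)|\le\frac{C(1+|x|)^M}{t^{1/\alpha}}(P_t|f|^p)^{1/p}(x),\qquad t\in(0,1],\ f\in\mathcal B_b(\R^d).
\end{equation}
If $\kappa=1$, one may take $M=m$.
\end{enumerate}
The constants depend only on $p,K,m,\beta,\gamma$ and the noise.
\end{theorem}

We call $L$ non-degenerate $\alpha$-stable if it has no Gaussian part and $\nu$ has the polar form $r^{-1-\alpha}\dif r\,\Sigma(\dif e)$, where the finite measure $\Sigma$ on the unit sphere is not carried by a proper linear subspace. In negative statements, $|\nabla P_tf(x)|$ stands for $\limsup_{y\to x}|P_tf(y)-P_tf(x)|/|y-x|$.

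\begin{theorem}\label{T2}
Let $\alpha\in(0,2)$, $\beta,\gamma\in(0,1]$ and $p\in(1,\infty]$. Consider coefficients satisfying {\bf (A)} with $\|\sigma\|,\|\sigma^{-1}\|\le K$.
\begin{enumerate}
\item[{\rm (i)}] Estimate \eqref{GE} holds for every non-degenerate $\alpha$-stable noise, uniformly over these coefficients, if
\begin{equation}\label{RANGE}
\alpha+\beta>1\qquad\text{and}\qquad q<\alpha(1+\gamma).
\end{equation}
\item[{\rm (ii)}] If $q\ge\alpha(1+\gamma)$ and $d\ge4$, there are a non-degenerate $\alpha$-stable noise and a time-independent $\sigma$ such that, with $b=0$, \eqref{GE} fails at every $t\in(0,1]$ for every $C$. The noise can be taken cylindrical if $\gamma>\alpha/(1+\alpha)$.
\item[{\rm (iii)}] Let $\alpha\le\frac12$, $d\ge2$, $b=0$, and let $L$ be cylindrical. There is a time-independent Lipschitz $\sigma$, of class $C_b^\infty$ if $\alpha<\frac12$, such that for every small $t>0$ the function $P_tf$ is not Lipschitz for some $f\in C_b(\R^d)$.
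\item[{\rm (iv)}] Let $\alpha+\beta\le1$, $\sigma=I$, and let $L$ be cylindrical. Then, for $K$ large, no constant in \eqref{GE} serves for all $b\in C_b^1$ satisfying {\bf (A)}.
\end{enumerate}
\end{theorem}

\paragraph{Remark 1.1.} (1) Thus \eqref{RANGE} is the exact range for the class of stable noises. For Lipschitz coefficients it reads
$$\alpha>\tfrac12\qquad\text{and}\qquad p>\frac{2\alpha}{2\alpha-1}.$$
By Theorem \ref{T2}(iii), the problem of \cite{CHZ} has a negative answer. Proposition \ref{P5} shows that the last inequality in \eqref{COND} is sharp for every $\theta>0$. For Lipschitz coefficients it is the only condition in \eqref{COND}.

(2) By Lemma \ref{Lex}(ii), the pure jump subordinate Brownian motions described above satisfy {\bf (L)} with $\kappa=1$ and every $\theta$. Hence Theorem \ref{T1}(ii) contains the $t^{-1/\alpha}$ estimate of \cite[Theorem 1.1(ii)]{WXZ}, with the same weight. By Lemma \ref{Lex}(i), (L1) also holds whenever $\nu_0$ dominates a measure satisfying an order condition of Picard's type \cite{Pi}. So all $p>1$ are allowed for Lipschitz coefficients and truncated or exponentially tempered non-degenerate stable noises. The same is true for atomic L\'evy measures such as $\sum_{i\le d}\sum_{j\ge0}2^{j\alpha}\delta_{2^{-j}e_i}$.

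(3) Removing the jumps larger than $R$ changes $P_tf$ by at most $2\nu(|z|>R)\sup|f|$. So for $\beta=\gamma=1$, {\bf (A)} and (L1) alone give the strong Feller property. This covers independent stable coordinates with arbitrary indices $\alpha_i$, for which \cite{KR} assumes $\min\alpha_i>\frac23\max\alpha_i$.

(4) Condition (L1) cannot be replaced by the bound ${\rm Re}\,\Psi(\xi)\ge c|\xi|^\alpha$, $|\xi|$ large, on the symbol. Let $\alpha<1$, let $\eta$ be a symmetric $2\alpha$-stable process on $\R$ with its jumps larger than $1$ removed, and put $L=(\eta,[\eta])$. Scaling gives ${\rm Re}\,\Psi(\xi)\ge c(|\xi_1|^{2\alpha}+|\xi_2|^\alpha)-C$. Take $\dif X^1=\dif L^1$ and $\dif X^2=g(X^1_-)\dif L^1+\dif L^2$, with $g\in C_b^\infty$ and $g(y)=2y$ on $[-1,1]$. Then $X^2-(X^1)^2$ is constant until $X^1$ leaves $[-1,1]$. Hence $P_t1_{\{x_2=x_1^2\}}$ is discontinuous at $0$ for small $t$.

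(5) Deducing regularity from a one-step approximation is an idea of Fournier and Printems \cite{FP} and Debussche and Fournier \cite{DF}, who used it for densities. Pairings are close in spirit to the refined basic coupling of Luo and Wang \cite{LuW}. The threshold $\alpha+\beta=1$ goes back to \cite{TTW}.

(6) We do not claim that the middle condition in \eqref{COND} is optimal, or that \eqref{RANGE} is sharp in dimensions $d\le3$ beyond parts (iii) and (iv). A particular stable noise can do better, as in \cite{MZ}. Our method does not give the derivative formula of \cite{WXZ}, nor their bound for subordinators with no power lower bound.

\medskip

Section 2 collects the auxiliary lemmas. The Gaussian approximation is constructed in Section 3. Theorems \ref{T1} and \ref{T2} are proved in Sections 4 and 5.

\section{Preliminaries}

We write $\|\cdot\|_j$ for the norm of $L^j(\PP)$, and $G$ for a standard normal vector in $\R^d$. Decompose $L$ as the sum of a L\'evy process $L^0$ with L\'evy measure $\nu_0$ and an independent compound Poisson process with L\'evy measure $\nu_1$.

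We shall use Novikov's inequality (\cite{No}; see also \cite{MR}). Let $\tilde N$ be a compensated Poisson measure with intensity $\dif t\,\mu(\dif z)$, let $U$ be predictable, and let $l\in[1,2]$, $j\ge1$. Then
\begin{equation}\label{NOV}
\E\sup_{t\le\tau}\Big|\int_0^t\!\!\int U\dif\tilde N\Big|^j\le C\,\E\Big(\int_0^\tau\!\!\int|U|^l\dif\mu\,\dif t\Big)^{j/l}+C1_{\{j>l\}}\E\int_0^\tau\!\!\int|U|^j\dif\mu\,\dif t,
\end{equation}
where $C$ depends only on $j,l,d$.

\begin{lemma}\label{Lint}
Let $\vartheta\in[0,q]$ satisfy $\int_{|z|>1}|z|^\vartheta\nu_0(\dif z)<\infty$. Let $\tau\le1$, and let $H$ be a predictable matrix process with $\sup_{t\le\tau}\|H_t\|\le H^*$. Then
$$\Big\|1\wedge\sup_{t\le\tau}\Big|\int_0^tH_s\dif L^0_s\Big|\Big\|_q\le C\tau^{1/(\bar\alpha\vee q)}\|H^*\|_q+C\tau^{1/q}\|H^*\|_q^{\vartheta/q}.$$
\end{lemma}

\begin{proof}
Use the L\'evy--It\^o decomposition. The drift, the Gaussian part and the compensated jumps in $\BB$ are bounded by the first term, by Burkholder's inequality and \eqref{NOV} with $l=\bar\alpha$. After truncation at $1$, the other jumps contribute at most $\int_0^\tau\int_{|z|>1}U\dif N$, where $U=1\wedge|H_tz|$ and $N$ is the jump measure. Since $\nu_0(|z|>1)<\infty$, \eqref{NOV} with $l=1$ and H\"older's inequality bound the $q$-th moment of this sum by
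$$C\,\E\int_0^\tau\!\!\int_{|z|>1}U^q\,\dif\nu_0\,\dif t\le C\tau\,\E(H^*)^\vartheta\le C\tau\|H^*\|_q^\vartheta.\qedhere$$
\end{proof}

The next lemma is a standard consequence of Lindeberg's method.

\begin{lemma}\label{Lclt}
Let $y_1,\dots,y_l\in\R^d$ satisfy $|y_i|\le\rho$, let $\Gamma=\sum y_i\otimes y_i$, and let $\eps_i$ be independent fair signs. The $L^1$-Wasserstein distance between the law of $\sum\eps_iy_i$ and $N(0,\Gamma)$ is at most $C(\rho\,{\rm Tr}\,\Gamma)^{1/3}$.
\end{lemma}

\begin{proof}
Mollify a $1$-Lipschitz function $f$ at scale $\delta$, so that $|f-f_\delta|\le\delta$ and $\|\nabla^3f_\delta\|\le C\delta^{-2}$. Replace the signs one at a time by standard normal variables. By Taylor's formula, $\E f_\delta$ changes in total by at most $C\delta^{-2}\sum|y_i|^3\le C\delta^{-2}\rho\,{\rm Tr}\,\Gamma$. Now take $\delta^3=\rho\,{\rm Tr}\,\Gamma$ and use the Kantorovich--Rubinstein duality.
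\end{proof}

The following one-sided bound is what allows us to treat finite $p$.

\begin{lemma}\label{Lconv}
Let $g:\R^d\to[0,1]$ be locally Lipschitz with $|\nabla g(y)|\le\ell(1+|y|)^M$ a.e. Let $0<|u|\le a\le1$ and $V(y)=\|g(y+aG)\|_q$. Then
$$2V(0)-V(u)-V(-u)\le C\ell|u|^2/a,\qquad C=C(d,q,M).$$
\end{lemma}

\begin{proof}
We may assume $g\not\equiv0$, so that $U=V^q$ is smooth and positive. Primes denote derivatives in the direction $e=u/|u|$, at points $|y|\le1$. We have
$$U'=q\,\E\big[(g^{q-1}g')(y+aG)\big],\qquad U''=\frac qa\,\E\big[(g^{q-1}g')(y+aG)\langle G,e\rangle\big].$$
H\"older's inequality gives $|U'|+a|U''|\le C\ell V^{q-1}$. Hence $|V'|\le C\ell$ and
$$V''=\frac{U''}{qV^{q-1}}-(q-1)\frac{(V')^2}{V}\ge-\frac{C\ell}a-\frac{C\ell^2}V .$$
On the other hand, $\log U(y)+|y|^2/(2a^2)$ is the logarithm of a Laplace transform, and so is convex. Therefore
$$V''\ge V(\log V)''\ge-\frac V{qa^2}.$$
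Use the first bound where $V\ge\ell a$ and the second elsewhere. This gives $V''\ge-C\ell/a$.
\end{proof}

We now transport (L1) by a matrix.

\begin{lemma}\label{Lpair}
Let $\cK$ be a compact set of invertible matrices with $\|S^{-1}\|\le\omega$ on $\cK$. Put $\chi=1$ if $\kappa=1$, and $\chi=\max_\cK\|S\|\|S^{-1}\|$ otherwise. For $0<\rho\le1/\omega$ there is a Borel map $S\mapsto\pi_S$ from $\cK$ into a finite set of pairings of $\nu_0$ such that $y=S(z-z')/2$ satisfies
$$|y|\le\rho\quad\pi_S\text{-a.e.},\qquad\int|y|^2\dif\pi_S\le\frac{\rho^2}{(\rho\omega)^\alpha},\qquad\int y\otimes y\,\dif\pi_S\ge\frac{c\rho^2}{\chi^2(\rho\omega)^\alpha}I,$$
where $c=c(d,c_0,\kappa)>0$.
\end{lemma}

\begin{proof}
It suffices to obtain the three bounds for one $S$ with a factor $2$ to spare. The same pairing then works near $S$, and we take a finite cover of $\cK$.

For $r\le\rho\omega$, multiply the pairing in (L1) by a constant not exceeding $1$ to get a pairing $\pi_{r,e}$ with
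$$\int|z-z'|^2\dif\pi_{r,e}=c_0r^2(\rho\omega)^{-\alpha}.$$
If $\kappa<1$, put $r=\rho/\|S\|\le\rho\omega$ and average $\pi_{r,e}$ over $e$ in a finite $\kappa/2$-net of the sphere. For a unit vector $u$ with $|u-e|\le\kappa/2$, we have $|\langle z-z',u\rangle|\ge\frac\kappa2|z-z'|$ $\pi_{r,e}$-a.e. So under the average, the second moment matrix of $z-z'$ is at least $cr^2(\rho\omega)^{-\alpha}I$. The bounds follow from $SS^*\ge\|S^{-1}\|^{-2}I$.

If $\kappa=1$, let $(e_i)$ be the standard basis. Average over $i$ the pairings $\pi_{r,e}$ with $r=\rho|S^{-1}e_i|$ and $e=S^{-1}e_i/|S^{-1}e_i|$. Under the $i$-th of them, $y$ is parallel to $e_i$, $|y|\le\rho/2$, and $\int|y|^2\dif\pi_{r,e}=\frac{c_0}4\rho^2(\rho\omega)^{-\alpha}$.
\end{proof}

A jump with law proportional to $\nu_1$ is regularizing by itself.

\begin{lemma}\label{Lreg}
Let $\psi\in C^1(\R^d)$, with $\psi$ and $(1+|z|)|\nabla\psi|$ in $L^q(\dif z)$. For Borel $g:\R^d\to[0,1]$ put $J(y)=\|g(y+\sigma_t(y)\,\cdot)\,\psi\|_{L^q(\dif z)}$. Then
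$$|J(y)-J(y')|\le C(1+|y|)^m(1\wedge|y-y'|)^\gamma,$$
where $C$ depends on $\psi$ only through bounds for the two $L^q$ norms.
\end{lemma}

\begin{proof}
Since $J$ is bounded, we may assume $|y-y'|\le1$. Put
$$A=\sigma_t^{-1}(y)(\sigma_t(y')-\sigma_t(y)),\qquad a=\sigma_t^{-1}(y)(y'-y),\qquad T_uz=z+u(Az+a).$$
Then $y'+\sigma_t(y')z=y+\sigma_t(y)T_1z$, and $\delta:=\|A\|+|a|\le C(1+|y|)^m|y-y'|^\gamma$. We may also assume $\delta\le\frac12$. Then $1+|z|\le2(1+|T_uz|)$ for $u\in[0,1]$. Changing variables in $J(y)$, we get
\begin{align*}
|J(y)-J(y')|&\le\big\|\det(I+A)^{1/q}\psi\circ T_1-\psi\big\|_{L^q(\dif z)}\\
&\le C\delta+\delta\int_0^1\big\|(1+|z|)|\nabla\psi|(T_uz)\big\|_{L^q(\dif z)}\dif u\le C\delta.\qedhere
\end{align*}
\end{proof}

Finally, we verify the examples in Remark 1.1(2).

\begin{lemma}\label{Lex}
{\rm (i)} Condition {\rm (L1)} holds if some measure $\nu_*\le\nu_0$ satisfies
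$$c\,r^{2-\alpha}\le\int_{|z|\le r}\langle z,e\rangle^2\nu_*(\dif z)\le Cr^{2-\alpha},\qquad r\in(0,1],\ |e|=1.$$
{\rm (ii)} Let $L$ be a Brownian motion subordinated by a driftless subordinator whose Bernstein function satisfies $\liminf_{u\to\infty}B(u)u^{-\alpha/2}>0$. Then {\bf (L)} holds with $\kappa=1$ and every $\theta$.
\end{lemma}

\begin{proof}
(i) Choose $\kappa$ with $\kappa^2dC\le c/2$. Let $\nu'$ be the restriction of $\nu_*$ to $\{\delta<|z|\le r,\ |\langle z,e\rangle|\ge\kappa|z|\}$. For small $\delta$ we have $\int|z|^2\dif\nu'\ge\frac c4r^{2-\alpha}$. Take $\pi=\nu'\otimes\delta_0+\delta_0\otimes\nu'$.

(ii) Let $\mu$ be the L\'evy measure of the subordinator and $\phi_s$ the density of $N(0,sI)$. Then $\nu$ has density $\int\phi_s\,\mu(\dif s)$. Let $\nu_0$ and $\nu_1$ be the parts coming from $s\le\frac14$ and $s>\frac14$. All moments of $\nu_0$ of order at least $2$ are finite, which gives (L2). Jensen's inequality gives $|\nabla\log k|^jk\le\int_{s>1/4}(|z|/s)^j\phi_s\,\mu(\dif s)$, and (L3) follows.

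For $s\le\frac14$, let $\pi_s$ be the symmetrization of the image of $c_ds^{-d/2}1_{\{|z|\le\sqrt s\}}\dif z$ under $z\mapsto(z,z+(r\wedge\sqrt s)e)$. If $c_d$ is small, its marginal is at most $\phi_s\,\dif z$. Moreover, $\int|z-z'|^2\dif\pi_s=c_d'(r^2\wedge s)$. For small $r$,
$$\int_{s\le1/4}(r^2\wedge s)\,\mu(\dif s)\ge r^2B(r^{-2})-r^2\mu(s>\tfrac14)\ge cr^{2-\alpha}.$$
The left side increases with $r$, so it is at least $c'r^{2-\alpha}$ for all $r\le1$. Take $\pi=\int_{\delta<s\le1/4}\pi_s\,\mu(\dif s)$ with $\delta$ small.
\end{proof}

\section{Gaussian approximation for $X^0_{s,t}$}

In this section we assume the hypotheses of Theorem \ref{T1}(i) or (ii), and refer to them as case (i) and case (ii). We also assume that $b$ and $\sigma$ are Lipschitz in $x$, uniformly in $t$. No constant will depend on this extra assumption. Let $X^0_{s,t}(x)$ solve \eqref{SDE} from $x$ at time $s$, with $L^0$ in place of $L$.

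In case (i) we take $m=0$. Put $w_0(x)=(1+|x|)^m$. Let $\chi(x)=(1+|x|)^{m+1}$ in case (ii) with $\kappa<1$, and $\chi(x)=1$ otherwise.

\begin{theorem}\label{T3}
There are constants $n,\Lambda_0,C\ge1$ with the following property. Let $x\in\R^d$, $h>0$, $\Lambda\ge\Lambda_0\chi(x)$ and $s\ge0$ satisfy $s+R^\alpha\le1$, where $R=\Lambda^nw_0(x)h$. Then there exist $\tau\in(0,R^\alpha]$ and a probability space carrying $L^0$, a random vector $\Xi$, and a standard normal vector $G$ independent of $\Xi$, such that for all $|x'-x|\le h$,
\begin{align}
\big\|1\wedge|X^0_{s,s+\tau}(x')-x'-\Xi-\Lambda hG|\big\|_q&\le Ch/\Lambda,\label{A1}\\
\tau^{1/q}\sup_{t\in[s,s+\tau]}\big\|1\wedge|X^0_{s,t}(x')-X^0_{s,t}(x)|\big\|_q^\gamma&\le Ch/\Lambda.\label{A2}
\end{align}
In case {\rm (ii)} we also have $\|\Xi\|_j\le C_j(1+|x|)$ for all $j\ge1$.
\end{theorem}

\begin{proof}
We may take $s=0$. The constant $\Lambda_0$ will be enlarged finitely many times.

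(1) {\it Parameters.} In case (ii), or if $\theta>q$, put $\vartheta=q$. Otherwise take $\vartheta$ slightly smaller than $\theta$, or $\vartheta=0$ if $\theta=0$. Then Lemma \ref{Lint} applies, and
$$\delta:=\min\Big\{1,\ \alpha+\beta-1,\ \frac\alpha{\bar\alpha\vee q}+\gamma-1,\ \frac{\alpha+\gamma\vartheta}q-1\Big\}\in(0,\alpha].$$
In case (i) the positivity of $\delta$ follows from \eqref{COND}. Set
\begin{gather*}
n=(72q+5)/\delta,\qquad\lambda=\Lambda^{18q},\qquad a=\Lambda h,\qquad\bar a=\Lambda^2h,\\
\rho=a/\lambda,\qquad\omega=2^mKw_0(x),\qquad\tau=\Lambda^2\lambda^2(\rho\omega)^\alpha,\\
F(u)=\tau u^\beta+\tau^{1/(\bar\alpha\vee q)}u^\gamma+\tau^{1/q}u^{\gamma\vartheta/q}.
\end{gather*}
Let $r=w_0(x)h=R\Lambda^{-n}$. For $\Lambda_0$ large we have $\rho\omega\le r$, so $\tau\le\Lambda^2\lambda^2r^\alpha$. By the choice of $n$, $\Lambda^2\lambda^2\Lambda^{-n\delta}=\Lambda^{-3}\lambda^{-2}$. Hence
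\begin{equation}\label{PAR}
\tau\le R^\alpha,\qquad\tau\vee\bar a\le\Lambda^{-3}\lambda^{-2},\qquad F(\bar a)\le3\Lambda^{-3}\bar a=3h/\Lambda .
\end{equation}
For the last bound, note that each term of $F(\bar a)/\bar a$ is at most $\Lambda^2\lambda^2r^\delta$. Indeed, $\bar a\ge r$ in case (i), while $F$ is linear in case (ii).

In case (i), let $\cK=\{S:\|S\|,\|S^{-1}\|\le K\}$. In case (ii), let $\cK=\{S:\|S\|\le3K(1+|x|),\ \|S^{-1}\|\le\omega\}$; this set contains $\sigma_t(y)$ whenever $|y-x|\le1+|x|$. Take $\pi_S$ from Lemma \ref{Lpair}, and put $\pi_S=0$ for $S\notin\cK$. Since $\Lambda\ge\Lambda_0\chi(x)$, for $\Lambda_0$ large the vector $y=S(z-z')/2$ satisfies
\begin{equation}\label{COV}
|y|\le\rho,\qquad\tau\int|y|^2\dif\pi_S\le\bar a^2,\qquad\tau\int y\otimes y\,\dif\pi_S\ge2a^2I\quad(S\in\cK).
\end{equation}

(2) {\it Extraction of random signs.} Let $\pi^1,\dots,\pi^J$ be the non-zero values of $\pi_S$. Let $\varphi_S\in[0,1]$ be the density, with respect to $\nu_0$, of the marginal of $\pi_S$ off the origin. Take the following independent objects:
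\begin{itemize}
\item a copy $\hat L$ of $L^0$, whose jumps carry independent uniform marks in $[0,1]$;
\item Poisson measures $N^1,\dots,N^J$ with intensities $\dif t\,\pi^j(\dif z,\dif z')$, whose atoms carry independent fair signs.
\end{itemize}
Let $\sG$ be the $\sigma$-field generated by everything except the signs.

Let $Y$ solve \eqref{SDE} from $x$, driven by $\hat L$, with two modifications. Write $S_t=\sigma_t(Y_{t-})$. First, a jump $z$ of $\hat L$ at time $t$ is ignored if its mark is less than $\varphi_{S_t}(z)$. Second, at an atom $(t,z,z')$ of $N^j$ with $\pi_{S_t}=\pi^j$, the process $Y$ jumps by $S_t(z+z')/2$. Only finitely many times are candidates for a modification. So $Y$ is defined by interlacing, and it is $\sG$-measurable. Denote the atoms used up to time $\tau$ by $(t_i,z_i,z_i')$ and their signs by $\eps_i$, and put
$$y_i=S_{t_i}(z_i-z_i')/2,\qquad Z_t=\sum_{t_i\le t}\eps_iy_i,\qquad\Gamma=\sum_iy_i\otimes y_i .$$
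Given $\sG$, the $y_i$ are fixed and the $\eps_i$ are independent fair signs.

Now delete the ignored jumps from $\hat L$. At each $t_i$, insert the jump $z_i$ if $\eps_i=1$ and the jump $z_i'$ if $\eps_i=-1$. We work in the natural filtration of all the marked objects. By the symmetry of $\pi_S$, the deleted jumps and the non-zero inserted jumps have the same compensator $\varphi_{S_t}(z)\nu_0(\dif z)\dif t$. So the new process has the same deterministic characteristics as $\hat L$. By \cite[Section II.4]{JS}, it is a L\'evy process with the same law. We take it as $L^0$. By construction,
\begin{equation}\label{YZ}
Y_t+Z_t=x+\int_0^tb_u(Y_u)\dif u+\int_0^t\sigma_u(Y_{u-})\dif L^0_u .
\end{equation}

Let $Z^*=\sup_{t\le\tau}|Z_t|$. By \eqref{NOV} with $l=2$ and $l=1$, \eqref{COV} and $\rho\le\bar a$,
\begin{equation}\label{MOM}
\|Z^*\|_j\le C_j\bar a,\qquad\|{\rm Tr}\,\Gamma\|_j\le C_j\bar a^2,\qquad j\ge1 .
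\end{equation}
In case (ii), the coefficients grow linearly and $L^0$ has all moments. So \eqref{YZ}, \eqref{NOV} and Gronwall's lemma give
\begin{equation}\label{YM}
\Big\|\sup_{t\le\tau}|Y_t-x|\Big\|_j\le C_j\big((1+|x|)\tau^{1/j}+\bar a\big),\qquad j\ge2 .
\end{equation}

(3) {\it The sum $Z_\tau$ is almost Gaussian.} By \eqref{YM} and \eqref{PAR}, the probability that $S_t$ leaves $\cK$ during $[0,\tau]$ is at most $C\lambda^{-2}$ in case (ii). It is zero in case (i). Off this event, the compensator $\hat\Gamma=\int_0^\tau\int y\otimes y\,\dif\pi_{S_t}\dif t$ is at least $2a^2I$. Moreover, $\E\|\Gamma-\hat\Gamma\|^2_{\rm H.S.}\le\rho^2\bar a^2$. So the event $\Omega_0=\{\Gamma\ge a^2I\}\in\sG$ satisfies
$$\PP(\Omega_0^c)\le C\lambda^{-2}+\rho^2\bar a^2a^{-4}\le C\Lambda^2\lambda^{-2}.$$

Let $(G,G')$ be standard normal in $\R^{2d}$ and independent of $\sG$. Put
$$\Xi_0=1_{\Omega_0}(\Gamma-a^2I)^{1/2}G',\qquad W=Z_\tau-aG-\Xi_0 .$$
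On $\Omega_0$, the conditional law of $aG+\Xi_0$ given $\sG$ is $N(0,\Gamma)$. We are still free to choose the joint conditional law of $(G,G')$ and the signs. Use Lemma \ref{Lclt}, a measurable choice of optimal couplings \cite[Corollary 5.22]{Vi}, and the gluing lemma. On an enlarged space we can then arrange that
$$\E(|W|\mid\sG)\le C(\rho\,{\rm Tr}\,\Gamma)^{1/3}\quad\text{on }\Omega_0 .$$
By \eqref{MOM}, $\|W\|_j\le C_j\bar a$ for all $j$. Therefore
$$\E|W|\le C(\rho\bar a^2)^{1/3}+\|W\|_2\,\PP(\Omega_0^c)^{1/2}\le C\bar a\lambda^{-1/3}.$$
Since $\E|W|^q\le(\E|W|)^{1/2}(\E|W|^{2q-1})^{1/2}$, we get
\begin{equation}\label{W}
\|W\|_q\le C\bar a\lambda^{-1/(6q)}=Ch/\Lambda .
\end{equation}
Define $\Xi=Y_\tau-x+\Xi_0$. It is independent of $G$. In case (ii), its moments are bounded as claimed by \eqref{MOM} and \eqref{YM}.

(4) {\it Comparison with the solution.} Let $X_t=X^0_{0,t}(x')$ and $D_t=X_t-Y_t$. By \eqref{YZ},
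$$E_t:=D_t-(x'-x)-Z_t=\int_0^t\big(b_u(X_u)-b_u(Y_u)\big)\dif u+\int_0^t\big(\sigma_u(X_{u-})-\sigma_u(Y_{u-})\big)\dif L^0_u .$$
Put
$$\zeta=\inf\{t:|D_t|>1\},\qquad D^*=1\wedge\sup_{t\le\tau}|D_t|,\qquad E^*=1\wedge\sup_{t\le\zeta\wedge\tau}|E_t|,\qquad\mathfrak m=\|D^*\|_q .$$
For $t\le\zeta\wedge\tau$ we have $|D_{t-}|\le D^*$. So {\bf (A)}, Lemma \ref{Lint} and Jensen's inequality give $\|E^*\|_q\le CF(\mathfrak m)$. Also $D^*=1\wedge\sup_{t\le\zeta\wedge\tau}|D_t|\le h+Z^*+E^*$. Thus
$$\mathfrak m\le C\bar a+CF(\mathfrak m).$$
The function $F(u)/u$ is non-increasing. So if $\mathfrak m\ge\bar a$, then \eqref{PAR} gives $CF(\mathfrak m)\le\mathfrak m/2$ for $\Lambda_0$ large. In all cases,
$$\mathfrak m\le C\bar a,\qquad\|E^*\|_q\le CF(\bar a)\le Ch/\Lambda .$$
Apply the first bound to both $x'$ and $x$. Since $\tau^{1/q}\bar a^\gamma\le F(\bar a)$, this proves \eqref{A2}.

On $\{\zeta\le\tau\}$, either $E^*\ge\frac12$ or $h+Z^*\ge\frac12$. Hence $1\wedge|E_\tau|\le2E^*+4(h+Z^*)^2$, and
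$$\|1\wedge|E_\tau|\|_q\le Ch/\Lambda+C\bar a^2\le Ch/\Lambda .$$
Finally, $X_\tau-x'-\Xi-\Lambda hG=E_\tau+W$, so \eqref{A1} follows from \eqref{W}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Put $\hat q=q$ in case (i) and $\hat q=2q$ in case (ii). Let $n$ and $\Lambda_0$ be given by Theorem \ref{T3} for the exponent $\hat q$, and define
$$w(x)=w_0(x)\chi(x)^n=(1+|x|)^M .$$
Thus $M=0$ in case (i), and $M=m$ in case (ii) with $\kappa=1$. We first estimate $(P_Tf)^{1/q}$.

\begin{theorem}\label{T4}
In either case, let $T\in(0,1]$, let $f:\R^d\to[0,1]$ be Borel, and put $v=(P_Tf)^{1/q}$. Then for all $x,y,u\in\R^d$,
\begin{align}
|v(x)-v(y)|&\le CT^{-1/\alpha}\big(w(x)\vee w(y)\big)|x-y|,\label{B1}\\
2v(x)-v(x+u)-v(x-u)&\le C\big(T^{-1/\alpha}w(x)|u|\big)^{1+1/n}.\label{B2}
\end{align}
\end{theorem}

\begin{proof}
(1) {\it Reductions.} Both inequalities are stable under pointwise limits, so we may make three approximations.

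First, we may assume that $g=f^{1/q}$ is Lipschitz. To see this, approximate $g$ in $L^q$ of the sum of the laws of $X_T$ started at the points involved.

Second, we may assume that $b$ and $\sigma$ are Lipschitz. In case (i), mollification in $x$ gives Lipschitz coefficients which converge uniformly and satisfy the hypotheses with $2K$. The laws of the corresponding solutions are tight, and every limit solves the martingale problem for \eqref{SDE}. By uniqueness in law, $P_Tf$ converges pointwise for $f\in C_b(\R^d)$.

Third, we may assume that the jumps of $L$ are bounded. Take $\phi\in C_c^1(\R^d;[0,1])$ equal to $1$ on $\BB$. For $l\ge1$, replace $\nu_0$ by $1_{\{|z|\le l\}}\nu_0$, and $\nu_1$ by $\psi^q\dif z$ with $\psi=k^{1/q}\phi(\cdot/l)$. This only deletes jumps larger than $l$, so $P_Tf$ converges uniformly as $l\to\infty$. The constants in Lemma \ref{Lreg} and Theorem \ref{T3} are uniform in $l$.

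Let $X_{s,t}(x)$ solve \eqref{SDE} from $x$ at time $s$, and set
$$v_s(x)=\|g(X_{s,T}(x))\|_q,\qquad\ell(s)=1\vee\operatorname*{ess\,sup}_x\frac{|\nabla v_s(x)|}{w(x)}.$$
After the reductions, $x\mapsto X_{s,T}(x)$ is Lipschitz into $L^q(\PP)$, uniformly in $s$. So $\ell$ is bounded on $[0,T]$, although the bound may at first depend on the approximations. Since $0\le v_s\le1\le\ell(s)$,
\begin{equation}\label{LIP}
|v_s(y)-v_s(y')|\le2^M\ell(s)\,w(y)\,(1\wedge|y-y'|).
\end{equation}

(2) {\it Second differences.} Let $s+R^\alpha\le T$ and $\bar\ell=\sup_{[s,s+R^\alpha]}\ell$. We claim that, for $0<w(x)|u|\le\Lambda_0^{-n}R$,
\begin{equation}\label{SD}
2v_s(x)-v_s(x+u)-v_s(x-u)\le C\bar\ell\,w(x)|u|\Big(\frac{w(x)|u|}R\Big)^{1/n}.
\end{equation}
Apply Theorem \ref{T3} with the exponent $\hat q$, with $h=|u|$, and with
$$\Lambda=\chi(x)\big(R/(w(x)h)\big)^{1/n}\ge\Lambda_0\chi(x).$$
It suffices to bound the left side of \eqref{SD} by $C\mathcal E$, where $\mathcal E=\bar\ell\,w(x)h/\Lambda$.

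Let $c_1=\nu_1(\R^d)$. The Markov property at the first jump of $L-L^0$ gives $v_s^q=V_0^q+V_1^q$, where
\begin{align*}
V_0(x')^q&=\e^{-c_1\tau}\,\E\,v_{s+\tau}\big(X^0_{s,s+\tau}(x')\big)^q,\\
V_1(x')^q&=\int_s^{s+\tau}\e^{-c_1(t-s)}\,\E\,J_t\big(X^0_{s,t}(x')\big)^q\,\dif t,
\end{align*}
and $J_t(y)=\|v_t(y+\sigma_t(y)\,\cdot)\|_{L^q(\nu_1)}$. For $|x'-x|\le h$ and any random variable $\eta$,
\begin{equation}\label{WH}
\|w(X^0_{s,t}(x'))\,\eta\|_q\le Cw(x)\|\eta\|_{\hat q}.
\end{equation}
This is trivial in case (i). In case (ii) it follows from H\"older's inequality and the usual moment bounds. By Minkowski's inequality, Lemma \ref{Lreg}, \eqref{WH} and \eqref{A2},
$$|V_1(x\pm u)-V_1(x)|\le Cw(x)\tau^{1/q}\sup_{t\in[s,s+\tau]}\big\|1\wedge|X^0_{s,t}(x\pm u)-X^0_{s,t}(x)|\big\|_{\hat q}^\gamma\le C\mathcal E .$$

To treat $V_0$, put $\tilde g(y)=\|v_{s+\tau}(x+y+\Xi)\|_q$. Then $|\nabla\tilde g(y)|\le C\bar\ell\,w(x)(1+|y|)^M$; in case (ii) this uses the moments of $\Xi$. Since $G$ and $\Xi$ are independent,
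$$V(y):=\|\tilde g(y+\Lambda hG)\|_q=\|v_{s+\tau}(x+y+\Xi+\Lambda hG)\|_q .$$
By \eqref{LIP}, \eqref{WH} and \eqref{A1}, we have $|V_0(x+y)-\e^{-c_1\tau/q}V(y)|\le C\mathcal E$ for $|y|\le h$. Lemma \ref{Lconv} with $a=\Lambda h$ gives $2V(0)-V(u)-V(-u)\le C\mathcal E$. So for $i=0,1$,
$$V_i(x)\le\tfrac12\big(V_i(x+u)+V_i(x-u)\big)+C\mathcal E .$$
The norm $(|a_0|^q+|a_1|^q)^{1/q}$ is convex, and increasing in $a_0,a_1\ge0$. Hence $v_s$ satisfies the same inequality, and \eqref{SD} follows.

(3) {\it The Lipschitz constant.} Fix $s<T$ and take $R^\alpha=(T-s)/2$. Let $x$ be a point where $v_s$ is differentiable, and let $e$ be a unit vector. For $0<\eps\le2^{-M}\Lambda_0^{-n}$, put
$$h_j=\frac{2^{-j}\eps R}{w(x)},\qquad\Delta_j=\frac{v_s(x+h_je)-v_s(x)}{h_j}.$$
Apply \eqref{SD} at the point $x+h_{j+1}e$, where $w\le2^Mw(x)$. This gives
$$\Delta_{j+1}-\Delta_j=\frac{2v_s(x+h_{j+1}e)-v_s(x)-v_s(x+h_je)}{h_j}\le C\bar\ell\,w(x)(2^{-j}\eps)^{1/n}.$$
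Sum over $j\ge0$ and use $\Delta_0\le1/h_0$ to obtain
$$\langle\nabla v_s(x),e\rangle\le w(x)\Big(\frac1{\eps R}+C\eps^{1/n}\bar\ell\Big).$$
Since $e$ is arbitrary, $\ell(s)\le(\eps R)^{-1}+C\eps^{1/n}\bar\ell$. Let $\ell_*=\sup_{s<T}(T-s)^{1/\alpha}\ell(s)$, which is finite. Then $\bar\ell\le\ell_*/R$, so
$$\ell_*\le2^{1/\alpha}\big(\eps^{-1}+C\eps^{1/n}\ell_*\big).$$
Choosing $\eps$ small gives $\ell_*\le C$, independently of the approximations. This proves \eqref{B1}. Now take $s=0$ and $R^\alpha=T/2$ in \eqref{SD}. This proves \eqref{B2} when $w(x)|u|\le\Lambda_0^{-n}R$. For other $u$, \eqref{B2} holds because $0\le v\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The hypotheses remain true if $q$ is replaced by $1$, or by a slightly larger number $q_1>q$.

Let $0\le f\le1$, and apply Theorem \ref{T4} with the exponent $1$ to $f$ and to $1-f$. Then $P_tf$ is continuous, and its second differences are $O(|u|^{1+\epsilon})$ in absolute value, locally uniformly, for some $\epsilon>0$. By the telescoping sum in step (3), its dyadic difference quotients converge locally uniformly. So $P_tf\in C^1(\R^d)$. Moreover, \eqref{B1} gives the assertions for $p=\infty$.

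Let $p<\infty$. Apply Theorem \ref{T4} with the exponent $q_1$, whose conjugate $p_1$ is smaller than $p$. For every Borel set $A$, the identity $P_t1_A=v^{q_1}$ and \eqref{B1} give
$$|\nabla P_t1_A(x)|\le Cw(x)t^{-1/\alpha}(P_t1_A(x))^{1/p_1}.$$
Let $f\ge0$ be bounded, and put $a=(P_tf^p)^{1/p}(x)$. We may differentiate $P_tf=\int_0^{\sup f}P_t1_{\{f>r\}}\dif r$ under the integral sign. By Chebyshev's inequality and $p>p_1$,
$$|\nabla P_tf(x)|\le Cw(x)t^{-1/\alpha}\int_0^\infty\big(1\wedge(a/r)^{p/p_1}\big)\dif r\le Cw(x)t^{-1/\alpha}a .$$
For general $f$, apply this to $f^+$ and $f^-$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We first show that the condition $q<\alpha+\gamma\theta$ cannot be improved. In the example below, one early large jump magnifies the position of the process just before that jump.

Fix $\alpha\in(0,2)$, $\gamma\in(0,1]$ and $\theta>0$, and let
$$\mu(\dif r)=\big(|r|^{-1-\alpha}1_{\{|r|\le1\}}+|r|^{-1-\theta}1_{\{|r|>1\}}\big)\dif r .$$
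Let $L=(L^1,L^2,L^3,L^4)$ have independent coordinates and no Gaussian part. Let $L^3$ and $L^4$ be symmetric with L\'evy measure $\mu$. For the other two coordinates we consider two cases:
\begin{enumerate}
\item[(a)] $\theta=\alpha$, $\gamma>\alpha/(1+\alpha)$, and $L^1,L^2$ have the same law as $L^3$;
\item[(b)] $L^1$ and $L^2$ have L\'evy measure $1_{\{r>0\}}\mu(\dif r)$.
\end{enumerate}
In both cases {\bf (L)} holds with $\nu_1=0$, by Lemma \ref{Lex}(i). For $y\in\R^2$ put
$$\mathfrak n(y)=\max\{y_1,-y_1/2,|y_2|\},\qquad g(y)=1\wedge\mathfrak n(y)^\gamma .$$
Write $L'=(L^3,L^4)$ and $X'=(X^3,X^4)$, and consider
\begin{equation}\label{EX4}
\dif X^1_t=\dif L^1_t,\qquad\dif X^2_t=g(X'_{t-})\dif L^1_t+\dif L^2_t,\qquad\dif X'_t=\dif L'_t .
\end{equation}
This triangular system has a unique solution. Its matrix $\sigma$ is $\gamma$-H\"older, and $\sigma,\sigma^{-1}$ are bounded.

\begin{proposition}\label{P5}
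Let $q\ge q_0:=\alpha+\gamma\theta$ and $t\in(0,1]$. For the system \eqref{EX4}, there is no constant $C$ such that $|\nabla P_tf|\le C(P_t|f|^p)^{1/p}$ for all $f\in C_b(\R^4)$.
\end{proposition}

\begin{proof}
(1) {\it Test functions.} We use only starting points on the third coordinate axis. Let $\varphi(y)=(1-|y|)^+$ in case (a), and $\varphi(y)=1\wedge\e^{-y}$ in case (b). There is $j_0>\alpha/\gamma$ such that
\begin{equation}\label{TAIL}
\E\big(\varphi(X^2_t+z)\mid L'\big)\le C(1+|z|)^{-j_0},
\end{equation}
for all $z\in\R$ in case (a) and all $z\ge0$ in case (b). Indeed, in case (a), given $L'$, the variable $X_t^2$ is symmetric $\alpha$-stable with scale bounded above and below. So $j_0=1+\alpha$ works. In case (b) there are no negative jumps and $0\le g\le1$. So $\E(\e^{-X^2_t}\mid L')\le C$, and any $j_0$ works.

Let $\xi$ be the value of $X^2_t$ for the starting point $0$, and put $\Phi(z)=\E\varphi(\xi+z)$. On $[0,\infty)$ the function $\Phi$ is continuous and non-increasing, with $\Phi(0)>0=\Phi(\infty)$. In case (a), monotonicity holds because a convolution of symmetric unimodal functions is unimodal.

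Fix a non-zero $\psi\in C_c((1,2);[0,1])$, and define
$$f_h(x)=\psi(h^\gamma x_1)\varphi(x_2).$$
Let $S=(S^1,S^2)$ have independent symmetric coordinates with L\'evy measure $|r|^{-1-\alpha}\dif r$. We claim that, uniformly in $u\in[0,1]$,
\begin{equation}\label{LIM}
\lim_{h\downarrow0}h^{-q_0}P_tf_h(hue_3)=Q(u):=\int_1^2\frac{\psi(r)\,\dif r}{r^{1+\theta}}\int_0^\infty\E\,\Phi\big(r\,\mathfrak n(ue_1+S_s)^\gamma\big)\dif s,
\end{equation}
and that $Q$ is bounded.

(2) {\it Proof of \eqref{LIM}.} Put $R=h^{-\gamma}$. For $\eps\in(0,1)$, let $\mathcal N$ be the number of jumps of $L^1$ in $[0,t]$ of modulus larger than $\eps R$. With these jumps removed, $L^1_t$ has mean $o(R)$ and variance $O(R^{2-(\theta\wedge1)})$. Bennett's inequality therefore gives
$$\PP(L_t^1\ge R,\ \mathcal N=0)\le C_\eps R^{-(\theta\wedge1)/(2\eps)}.$$
Fix $\eps$ so small that this is $o(h^{q_0})$.

On $\{\mathcal N\ge1\}$, write $f_h(X_t)$ as the sum of $f_h(X_t)/\mathcal N$ over the large jumps, and apply the Mecke formula. Denoting the time and size of the added jump by $h^\alpha s$ and $Rr$, we get, for $\eps R>1$,
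\begin{align*}
&h^{-q_0}\,\E\big[f_h(X_t);\mathcal N\ge1\big]\\
&\qquad=\int_0^{t/h^\alpha}\!\!\dif s\int_{|r|>\eps}\frac{\dif r}{|r|^{1+\theta}}\,\E\bigg[\frac{\psi(r+L^1_t/R)}{1+\mathcal N}\,\varphi\Big(X^2_t+r\big(R\wedge\mathfrak n(ue_1+S^h_s)^\gamma\big)\Big)\bigg].
\end{align*}
Here $S^h_s=h^{-1}L'_{h^\alpha s}$, and only $r>0$ occurs in case (b).

As $h\downarrow0$, we have $L_t^1/R\to0$, $\mathcal N\to0$ and $X^2_t\to\xi$ in probability. Also $S^h_s\to S_s$ in law. The variable $\xi$ is a limit in probability of variables that depend only on the increments of $L$ after positive times. So $\xi$ and $S^h_s$ are asymptotically independent. Hence the expectation above tends to $\psi(r)\,\E\Phi(r\,\mathfrak n(ue_1+S_s)^\gamma)$.

For domination, take $\alpha<\alpha'<2\wedge(\gamma j_0)$. For $s\le h^{-\alpha}$, Fourier inversion bounds the density of $S^h_s$ by $Cs^{-2/\alpha}$. So by \eqref{TAIL} the expectation is at most
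$$Ch^{\alpha'}+C\,\E\big(1+|ue_1+S^h_s|\big)^{-\alpha'}\le C(1+s)^{-\alpha'/\alpha}.$$
Dominated convergence now gives \eqref{LIM} and the boundedness of $Q$. The same argument works along $u_h\to u$, so the convergence is uniform.

(3) {\it The slope of $Q$.} Let $p_s$ be the density of $S^1_s$. It is even, and strictly decreasing on $[0,\infty)$. Since $\{\mathfrak n\le l\}=[-2l,l]\times[-l,l]$,
$$\PP\big(\mathfrak n(S_s)\le l\big)-\PP\big(\mathfrak n(ue_1+S_s)\le l\big)=\PP(|S^2_s|\le l)\int_0^u\big(p_s(l-y)-p_s(2l+y)\big)\dif y .$$
For each $s,l>0$, the integrand has a positive minimum over $y\in[0,1]$. Moreover, $\Phi(r\mathfrak n^\gamma)$ is the integral of $1_{\{\mathfrak n\le l\}}$ against a non-zero positive measure on $\{l>0\}$. So for some $c>0$,
\begin{equation}\label{SLOPE}
Q(0)-Q(u)\ge cu,\qquad u\in[0,1].
\end{equation}

(4) {\it Conclusion.} Suppose that the estimate holds. If $q_0<1$, then $P_tf_h(0)-P_tf_h(he_3)\ge\frac c2h^{q_0}$ for small $h$. This is impossible, since $0\le f_h\le1$.

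If $q_0\ge1$, we may assume $q=q_0$, by Jensen's inequality. Fix an integer $J$, and put
$$\lambda_j=2^{j/\gamma},\qquad f=\sum_{j=1}^J\lambda_j^{1-q}f_{\lambda_jh}.$$
The summands have disjoint supports. If $p<\infty$, then $(q-1)p=q$, and \eqref{LIM} gives $P_tf^p\le CJh^q$ on the segment $[0,he_3]$ for small $h$. If $p=\infty$, then $f\le1$. In both cases the assumed estimate yields
$$P_tf(0)-P_tf(he_3)\le CJ^{1/p}h^q,$$
with $C$ independent of $J$. On the other hand, by \eqref{LIM} and \eqref{SLOPE},
$$\lim_{h\downarrow0}h^{-q}\big(P_tf(0)-P_tf(he_3)\big)=\sum_{j=1}^J\lambda_j\big(Q(0)-Q(1/\lambda_j)\big)\ge cJ .$$
This is a contradiction for large $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
A counterexample extends to higher dimensions by adding independent coordinates. So in (ii)--(iv) we treat only the lowest dimension.

(i) By Lemma \ref{Lex}(i), {\bf (L)} holds with $\nu_1=0$ and $\theta=\alpha$. Take $\bar\alpha=1$ if $\alpha<1$, and $\bar\alpha$ slightly larger than $\alpha$ otherwise. From \eqref{RANGE} we get $(1-\gamma)q\le\alpha(1-\gamma^2)<\alpha$. So \eqref{COND} holds, and Theorem \ref{T1}(i) applies.

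(ii) This is Proposition \ref{P5} with $\theta=\alpha$. In case (a) the noise is a constant multiple of the cylindrical process, and the constant can be absorbed into $\sigma$.

(iii) Consider \eqref{EX}, with $g(y)=\sin y$ if $\alpha<\frac12$, and $g(y)=y^+\wedge1$ if $\alpha=\frac12$. We let $P_t$ act on functions of $x_2$ only. Put $\cA=-(-\Delta)^{\alpha/2}$ on $\R$ and $a=1+|g|^\alpha$. For bounded Lipschitz $u$, the function $\cA u$ is bounded, and
\begin{equation}\label{HOL}
|\cA u(y)-\cA u(y')|\le C\int_\R\frac{|y-y'|\wedge|r|}{|r|^{1+\alpha}}\,\dif r\le C|y-y'|^{1-\alpha}.
\end{equation}
Since $X^2$ is a pure jump process of finite variation, we also have $P_\eps u-u=\int_0^\eps P_s(a\cA u)\dif s$.

Choose $\phi\in C_c^\infty(\R)$ with $\cA\phi(0)\ne0$, and put
$$u=P_t\phi,\qquad v=P_t(a\cA\phi).$$
For small $t$ we have $v(0)\ne0$. Suppose that both $u$ and $v$ are Lipschitz. The semigroup property gives $P_\eps u-u=\int_0^\eps P_sv\,\dif s$. Dividing by $\eps$ and letting $\eps\downarrow0$, we obtain $a\cA u=v$. Hence, uniformly on $\R$,
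\begin{equation}\label{EXP}
\cA u(y)=v(0)-v(0)|g(y)|^\alpha+O(|y|^{2\alpha}).
\end{equation}
If $\alpha<\frac12$, this contradicts \eqref{HOL} near $y=0$.

If $\alpha=\frac12$, let $p_s$ be the density of $L^2_s$. Then $\int p_s'\,\dif y=0$ and $\int|yp_s'(y)|\dif y=1$. By scaling, $-\int p_s'g^{1/2}\dif y\ge c/s$ for $s\le1$. So by \eqref{EXP}, the left side of
$$\int_\eps^1\dif s\int_\R p_s'(y)\cA u(y)\,\dif y=(p_\eps*u)'(0)-(p_1*u)'(0)$$
is unbounded as $\eps\downarrow0$. The right side is bounded, because $u$ is Lipschitz. This is again a contradiction.

(iv) Here $\alpha<1$, and it suffices to treat $d=1$ and $p=\infty$. For $l\ge1$ put
$$b^l(y)=\int_0^y(|r|+1/l)^{-\alpha}(1-|r|)^+\dif r .$$
These functions belong to $C_b^1$ and are $(1-\alpha)$-H\"older uniformly in $l$. As $\beta\le1-\alpha$, they satisfy {\bf (A)} with a common $K$. Let $X^l$ be the solution started at $0$, let $P_t^l$ be its semigroup, and take $f=\arctan$. Differentiating the flow gives
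\begin{equation}\label{FK}
(P^l_1f)'(0)=\E\Big[f'(X_1^l)\exp\int_0^1(b^l)'(X^l_s)\dif s\Big].
\end{equation}
Let $L_s^*=\sup_{r\le s}|L_r|$. From $|b^l(y)|\le C|y|^{1-\alpha}$ and Young's inequality we get $|X^l_s|^\alpha\le C((L^*_s)^\alpha+s)$, uniformly in $l$. Thus $\inf_lf'(X_1^l)>0$ a.s., and for all sufficiently small $s$,
$$\liminf_{l\to\infty}\,(b^l)'(X^l_s)\ge c\big((L^*_s)^\alpha+s\big)^{-1}.$$
By scaling, the integrals of the right side over the intervals $[2^{-j-1},2^{-j}]$ are positive and identically distributed. So with positive probability infinitely many of them exceed a fixed positive number, and their sum diverges. Since $(b^l)'\ge0$, Fatou's lemma in \eqref{FK} gives $(P^l_1f)'(0)\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CHZ} Z.-Q. Chen, Z. Hao, X. Zhang, H\"older regularity and gradient estimates for SDEs driven by cylindrical $\alpha$-stable processes, Electron. J. Probab. 25 (2020), no. 137.

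\bibitem{CZZ} Z.-Q. Chen, X. Zhang, G. Zhao, Supercritical SDEs driven by multiplicative stable-like L\'evy processes, Trans. Amer. Math. Soc. 374 (2021), 7621--7655.

\bibitem{DF} A. Debussche, N. Fournier, Existence of densities for stable-like driven SDE's with H\"older continuous coefficients, J. Funct. Anal. 264 (2013), 1757--1778.

\bibitem{FP} N. Fournier, J. Printems, Absolute continuity for some one-dimensional processes, Bernoulli 16 (2010), 343--360.

\bibitem{JS} J. Jacod, A. N. Shiryaev, Limit Theorems for Stochastic Processes, 2nd ed., Springer, 2003.

\bibitem{KR} T. Kulczycki, M. Ryznar, Semigroup properties of solutions of SDEs driven by L\'evy processes with independent coordinates, Stochastic Process. Appl. 130 (2020), 7185--7217.

\bibitem{KRS} T. Kulczycki, M. Ryznar, P. Sztonyk, Strong Feller property for SDEs driven by multiplicative cylindrical stable noise, Potential Anal. 55 (2021), 75--126.

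\bibitem{KPP} A. Kulik, S. Peszat, E. Priola, Gradient formula for transition semigroup corresponding to stochastic equation driven by a system of independent L\'evy processes, arXiv:2006.09133.

\bibitem{LZ} Y. Li, G. Zhao, On the Schauder estimates for non-local equations with drift: the supercritical case, arXiv:2608.09051.

\bibitem{LW} M. Liang, J. Wang, Gradient estimates and ergodicity for SDEs driven by multiplicative L\'evy noises via coupling, Stochastic Process. Appl. 130 (2020), 3053--3094.

\bibitem{LuW} D. Luo, J. Wang, Refined basic couplings and Wasserstein-type distances for SDEs with L\'evy noises, Stochastic Process. Appl. 129 (2019), 3129--3173.

\bibitem{MR} C. Marinelli, M. R\"ockner, On maximal inequalities for purely discontinuous martingales in infinite dimensions, S\'eminaire de Probabilit\'es XLVI, Lecture Notes in Math. 2123, Springer, 2014, 293--315.

\bibitem{MZ} S. Menozzi, X. Zhang, Heat kernel of supercritical nonlocal operators with unbounded drifts, J. \'Ec. polytech. Math. 9 (2022), 537--579.

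\bibitem{No} A. A. Novikov, On discontinuous martingales, Theory Probab. Appl. 20 (1975), 11--26.

\bibitem{Pi} J. Picard, On the existence of smooth densities for jump processes, Probab. Theory Related Fields 105 (1996), 481--511.

\bibitem{TTW} H. Tanaka, M. Tsuchiya, S. Watanabe, Perturbation of drift-type for L\'evy processes, J. Math. Kyoto Univ. 14 (1974), 73--92.

\bibitem{Vi} C. Villani, Optimal Transport: Old and New, Springer, 2009.

\bibitem{WXZ} F.-Y. Wang, L. Xu, X. Zhang, Gradient estimates for SDEs driven by multiplicative L\'evy noise, J. Funct. Anal. 269 (2015), 3195--3219.

\bibitem{Zh} X. Zhang, Derivative formulas and gradient estimates for SDEs driven by $\alpha$-stable processes, Stochastic Process. Appl. 123 (2013), 1213--1228.

\end{thebibliography}

\end{document}
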